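# Irreducible triangulations via a random vertex order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulch, Colin de Verdière and Nakamoto proved that an irreducible triangulation of a surface with Euler genus $g$ and $b$ boundary components has $O(g+b)$ vertices. We give a short, self-contained proof with a much smaller constant. Apart from the sphere and the disk, the number of vertices is at most $15$ times the first mod 2 Betti number. For closed surfaces a refinement gives $11g$, improving the bound $13g-4$ of Joret and Wood for $g\ge3$.

## 1. Introduction

Let $S$ be a compact connected surface, orientable or not, with Euler genus $g$ and $b$ boundary components. A *triangulation* of $S$ is a simplicial complex with underlying space $S$. An edge is *contractible* if identifying its two ends gives a simplicial complex that is again homeomorphic to $S$. A triangulation is *irreducible* if no edge is contractible.

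Throughout we assume $g\ge1$ or $b\ge2$, that is, $S$ is neither the sphere nor the disk. Since $\chi(S)=2-g-b$, we have
$$
r:=\dim H_1(S;\mathbb F_2)=\begin{cases}g&\text{if } b=0,\\ g+b-1&\text{if } b\ge1.\end{cases}
$$

### Previous results

For closed surfaces, Barnette and Edelson [4] proved that each surface has finitely many irreducible triangulations. Nakamoto and Ota [10] bounded the number of vertices by $171g-72$. The best previous bound is $13g-4$, by Joret and Wood [8], who also gave a short derivation of $25g-12$. All three linear bounds rest on a theorem of Archdeacon [2] and Miller [9]: Euler genus is superadditive for graphs sharing at most two vertices.

Recently, Delecroix, Fontaine and de Mesmay [6] proved an $O(k^2g)$ bound for the more general $k$-irreducible triangulations of closed orientable surfaces. They use Schrijver's theory of tight systems of curves.

For surfaces with boundary, the best bound we know is that of Boulch, Colin de Verdière and Nakamoto [5, Theorem 1]. It holds for all $S$ as above, and is $570g+385b-573$, or $186$ for the projective plane. Their proof avoids the Archdeacon–Miller theorem. It combines a bound on homotopic 3-cycles derived from lemmas in [4], a bound on non-homotopic loops, a three-stage pruning of a matching, and a count of unmatched vertices.

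### New results

**Theorem 1.** *Every irreducible triangulation of $S$ has at most $15r$ vertices.*

This implies the theorem of [5] in every case:

- For the projective plane, $15\le186$.
- For $b=0$ and $g\ge2$, we have $15g\le570g-573$.
- For $b\ge1$, we have $r\ge1$, so $15r\le385r-188\le570g+385b-573$.

The idea is as follows. At every vertex $v$, two 3-cycles cross. In a random order of the vertices, with probability at least $1/15$, the vertex $v$ is the highest vertex of one of these cycles and the lowest of the other. In any fixed order this happens for at most $r$ vertices.

The complete proof is Section 2. It uses no additivity theorem, no homotopy and no matchings, and it treats all surfaces at once. The only global fact it needs is the value of $r$.

Section 3, which is not needed for Theorem 1, sharpens the count.

**Theorem 2.** *Every irreducible triangulation of a closed surface of Euler genus $g\ge1$ has at most $11g$ vertices.*

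For comparison, Sulanke [12] constructed irreducible triangulations of closed non-orientable surfaces with $\lfloor 11g/2\rfloor$ vertices. For orientable surfaces with boundary, there are examples with $5g/2+4b-2$ vertices [5].

### Sources of the ideas

Lemmas 1 and 2 are known local facts, which we reprove in the form we need. Lemma 1 is the standard link condition, with the dummy vertex of Dey, Edelsbrunner, Guha and Nekhayev [7]. For closed surfaces, Lemma 2 and its proof appear in Sulanke [11, Theorem 1], who points to similar lemmas of Barnette and Lawrencenko. The dummy vertex extends it to boundary vertices.

Averaging over vertex orders is familiar from the proof of the Caro–Wei bound [1]. It is also used in polyhedral Morse theory [3], where it bounds Betti numbers from above. The new step here is to combine it with crossing 3-cycles, through Lemma 3, to bound a Betti number from below.

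## 2. Proof of Theorem 1

Let $T$ be an irreducible triangulation of $S$, with vertex set $V$ and $n=|V|$. "Triangle" always means a 2-simplex, as opposed to a 3-cycle of edges.

If $S$ is closed, put $T^*=T$. Otherwise, form $T^*$ by adding a single new vertex $\omega$ and a triangle $\omega xy$ for every boundary edge $xy$. In both cases every edge of $T^*$ lies in exactly two triangles. For each $v\in V$, the sides opposite $v$ in the triangles of $T^*$ at $v$ form a cycle $L_v$ through all the neighbours of $v$, called its *link*.

A *chord* of $L_v$ is an edge of $T^*$ joining two non-consecutive vertices of $L_v$. A *crossing at $v$* is a pair of chords $xx'$, $yy'$ whose four ends are distinct and occur on $L_v$ in the cyclic order $x,y,x',y'$.

**Lemma 1.** *For every $v\in V$, every vertex $u\ne\omega$ of $L_v$ is an end of a chord of $L_v$.*

*Proof.* Suppose not, and let $x,y$ be the vertices next to $u$ on $L_v$. They are then the only common neighbours of $u$ and $v$. So $P=L_u-v$ and $Q=L_v-u$ are paths from $x$ to $y$ with no common inner vertex.

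Suppose first that $P$ and $Q$ are both the edge $xy$. Then $T^*$ contains all four triangles on $\{u,v,x,y\}$. Hence $T$ contains the boundary of a tetrahedron or, if $\omega\in\{x,y\}$, a triangle with three boundary edges. As $S$ is connected, it is a sphere or a disk, which we have excluded.

So $P\cup Q$ is a cycle. The triangles of $T^*$ containing $u$ or $v$ form a disk bounded by this cycle, with inner vertices $u$ and $v$. If $\omega$ lies on the cycle, delete it together with its edges and triangles. What remains of the disk is a disk $\Delta\subseteq T$. What remains of the cycle, call it $R$, is either $\partial\Delta$ or an arc of $\partial\Delta$.

Contracting $uv$ in $T$ replaces $\Delta$ by the cone over $R$. This is again a disk having $R$ as its boundary or as a boundary arc, respectively. Both disks meet the subcomplex of simplices avoiding $u$ and $v$ exactly in $R$. A homeomorphism between the two disks that fixes $R$ pointwise therefore extends by the identity to the whole complexes. Thus $uv$ is contractible, a contradiction. ∎

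**Lemma 2.** *There is a crossing at every $v\in V$. More precisely, let $A$ be a path in $L_v$ that contains both ends of some chord and does not have $\omega$ as an inner vertex. Then some crossing at $v$ has a chord with both ends on $A$.*

*Proof.* Such a path exists: $L_v$ has a chord by Lemma 1, and $\omega$ is an inner vertex of at most one of the two paths between its ends.

Among the chords with both ends on $A$, choose $xx'$ so that the subpath $A'$ of $A$ from $x$ to $x'$ is shortest. Let $y$ be an inner vertex of $A'$. Then $y\neq\omega$, so Lemma 1 gives a chord $yy'$. By minimality, $y'$ is not on $A'$. So $xx'$, $yy'$ is a crossing. ∎

Now take a linear order on $V$, and place $\omega$ above all of $V$. A crossing at $v$ is *split* if one of its chords has both ends below $v$ and the other has both ends above $v$. Call $v\in V$ *good* if some crossing at $v$ is split.

**Lemma 3.** *In every order, at most $r$ vertices are good.*

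*Proof.* For each good vertex $w$, fix a split crossing at $w$, and let $C_w$ be the 3-cycle formed by $w$ and the lower chord. This cycle lies in $T$, and its highest vertex is $w$. We show that the classes of the cycles $C_w$ are linearly independent in $H_1(S;\mathbb F_2)$.

If not, there are a non-empty set $I$ of good vertices and a set $F$ of triangles of $T$ with
$$
\sum_{w\in I}C_w=\partial F \pmod 2 .
$$
Colour the triangles in $F$ black and all other triangles of $T^*$ white. An edge belongs to $\partial F$ exactly when its two triangles have different colours. Let $v$ be the highest vertex of $I$, and write its chosen crossing as $xx'$, $yy'$, with $x,x'<v<y,y'$.

The only edges of $\partial F$ at $v$ are $vx$ and $vx'$. Going around $v$, the colour therefore changes exactly at these two edges. Since $x,y,x',y'$ occur in this cyclic order, the triangles at $vy$ and the triangles at $vy'$ have different colours.

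On the other hand, no edge of $\partial F$ meets a vertex above $v$. So all triangles at $y$ have one colour (white, if $y=\omega$), and likewise at $y'$. Since $yy'$ is an edge, these two colours are the same. This is a contradiction. ∎

*Proof of Theorem 1.* Order $V$ uniformly at random. For each $v\in V$, take a crossing $xx'$, $yy'$ at $v$, using Lemma 2.

If none of its ends is $\omega$, it is split with probability $2\cdot2!\cdot2!/5!=1/15$. If, say, $y'=\omega$, it is split exactly when $x,x'<v<y$, which has probability $2/4!=1/12$.

So the expected number of good vertices is at least $n/15$. By Lemma 3, it is at most $r$. ∎

## 3. Closed surfaces: proof of Theorem 2

Now let $b=0$, so that $T^*=T$ and $r=g$. By Lemma 2, every vertex has degree at least $4$. Let $n_4$ be the number of vertices of degree $4$.

**Lemma 4.** $n_4\le3g$.

*Proof.* We first show that no two vertices of degree $4$ are adjacent. Let $v$ have degree $4$, with link $uxzy$. By Lemma 2, both $uz$ and $xy$ are edges. If $u$ also had degree $4$, its neighbours would be $v,x,y,z$ and its link would be $vxzy$. The triangles $xuv$, $xvz$, $xzu$ would then close up around $x$, so $x$ would have degree $3$, which is impossible.

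Order the vertices of degree at least $5$ uniformly at random. This orders the four neighbours of each vertex $v$ of degree $4$. With probability $8/4!=1/3$, both ends of one chord of $L_v$ lie below both ends of the other. When this happens, insert $v$ into the order between the two chords, which makes $v$ good. Otherwise insert $v$ anywhere.

These insertions do not interfere with each other, since vertices of degree $4$ are non-adjacent. The expected number of good vertices is thus at least $n_4/3$, and by Lemma 3 it is at most $g$. ∎

**Lemma 5.** *In a uniformly random order of $V$, a vertex $v$ of degree at least $5$ is good with probability at least $1/10$.*

*Proof.* We first find two different crossings at $v$. Take one crossing $xx'$, $yy'$. Its ends cut $L_v$ into four paths. One of them, $A$, has an inner vertex $z$, and Lemma 1 gives a chord $zz'$.

- If $z'$ is not on $A$, then $zz'$ forms a crossing with $xx'$ or with $yy'$.
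- If $z'$ is on $A$, then Lemma 2 gives a crossing containing a chord with both ends on $A$. That chord is neither $xx'$ nor $yy'$.

Let $X$ and $Y$ be the sets of ends of the two crossings. Four vertices of a cycle have only one alternating pairing, so $X\ne Y$. Let $E_X$ and $E_Y$ be the events that the respective crossings are split. Each has probability $1/15$, so it suffices to show that $\Pr(E_X\cap E_Y)\le1/30$.

If $X\cap Y=\emptyset$, this probability is $4\cdot4!\cdot4!/9!=2/315<1/30$.

Otherwise, choose $s\in X\cap Y$ and $t\in Y\setminus X$. Condition on any order of $X\cup\{v\}$ in which $E_X$ holds. Then $v$ is the middle one of these five vertices, so $t$ falls on each side of $v$ with probability $1/2$. The side of $s$ is already fixed, so $E_Y$ can hold for only one of the two sides of $t$. Hence $\Pr(E_Y\mid E_X)\le1/2$, as required. ∎

*Proof of Theorem 2.* Order $V$ uniformly at random. Lemmas 3, 5 and 4 give
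$$
g\ \ge\ \frac{n_4}{15}+\frac{n-n_4}{10}\ =\ \frac n{10}-\frac{n_4}{30}\ \ge\ \frac{n-g}{10}.
$$
Therefore $n\le11g$. ∎

## References

1. N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
2. D. Archdeacon, The nonorientable genus is additive, *J. Graph Theory* 10 (1986), 363–383.
3. B. Bagchi and B. Datta, On stellated spheres and a tightness criterion for combinatorial manifolds, arXiv:1207.5599.
4. D. W. Barnette and A. L. Edelson, All orientable 2-manifolds have finitely many minimal triangulations, *Israel J. Math.* 62 (1988), 90–98; and All 2-manifolds have finitely many minimal triangulations, *Israel J. Math.* 67 (1989), 123–128.
5. A. Boulch, É. Colin de Verdière and A. Nakamoto, Irreducible triangulations of surfaces with boundary, *Graphs Combin.* 29 (2013), 1675–1688. arXiv:1103.5364.
6. V. Delecroix, O. Fontaine and A. de Mesmay, On the size of $k$-irreducible triangulations, *SoCG 2026*, LIPIcs 367, 38:1–38:16. arXiv:2603.20030.
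7. T. K. Dey, H. Edelsbrunner, S. Guha and D. V. Nekhayev, Topology preserving edge contraction, *Publ. Inst. Math. (Beograd) (N.S.)* 66(80) (1999), 23–45.
8. G. Joret and D. R. Wood, Irreducible triangulations are small, *J. Combin. Theory Ser. B* 100 (2010), 446–455. arXiv:0907.1421.
9. G. L. Miller, An additivity theorem for the genus of a graph, *J. Combin. Theory Ser. B* 43 (1987), 25–47.
10. A. Nakamoto and K. Ota, Note on irreducible triangulations of surfaces, *J. Graph Theory* 20 (1995), 227–233.
11. T. Sulanke, Generating irreducible triangulations of surfaces, arXiv:math/0606687.
12. T. Sulanke, Irreducible triangulations of low genus surfaces, arXiv:math/0606690.
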